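\documentclass[reqno,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\r{\mathbb{R}}
\def\rn{\mathbb{R}^n}
\def\hn{\mathbb{R}^n_+}
\def\cc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\rh{\rightharpoonup}
\def\irn{\int_{\rn}}
\def\ihn{\int_{\hn}}
\def\idhn{\int_{\partial\hn}}
\def\vp{\varphi}
\def\cC{\mathcal{C}}

\begin{document}

\title[Sign-changing solutions on every spherical cap]{A short construction of sign-changing solutions to the Yamabe problem on every spherical cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Yamabe problem on a spherical cap is equivalent to an elliptic problem in a half-space, with critical growth in the equation and in the boundary condition. Clapp, Pellacci and Pistoia proved that it has infinitely many sign-changing solutions when $n=5$ or $n\geq7$ and the cap lies in a hemisphere.

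We give a short proof of their theorem. It applies to every cap and every $n\geq5$, and it yields solutions of arbitrarily large energy.

The proof combines the mountain pass theorem with a Sobolev inequality on dyadic cells and an energy comparison obtained by cutting a function along a hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

Let $\hn:=\{x\in\rn:x_n>0\}$, $a_n:=n(n-2)$ and $b\in\r$. We are concerned with sign-changing solutions of finite energy to
\begin{equation}\label{problem}
\begin{cases}
-\Delta u=a_n|u|^{\frac{4}{n-2}}u&\text{in }\hn,\\
\frac{\partial u}{\partial x_n}=-b|u|^{\frac{2}{n-2}}u&\text{on }\partial\hn.
\end{cases}
\end{equation}

The interest of \eqref{problem} comes from the search for conformal metrics of constant scalar curvature and constant boundary mean curvature on a compact manifold with boundary, studied by Escobar \cite{e1,e2} and by Han and Li \cite{hl0,hl}. Stereographic projection turns \eqref{problem} into the Yamabe problem on a spherical cap, which is smaller than a hemisphere if $b>0$ and larger if $b<0$. The least energy of a solution on this cap is the threshold in the existence criterion of \cite{hl}.

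For the equation in the whole space,
\begin{equation}\label{entire}
-\Delta w=a_n|w|^{\frac{4}{n-2}}w\qquad\text{in }\rn,
\end{equation}
sign-changing solutions go back to Ding \cite{ding}. Further families were found by del Pino, Musso, Pacard and Pistoia \cite{dmpp} by a finite-dimensional reduction, and by Clapp \cite{c} by minimizing among functions whose symmetries force a change of sign; see also \cite{cl}. Almaraz and Wang \cite{aw} treated the scalar flat analogue of \eqref{problem}.

Building on \cite{c}, Clapp, Pellacci and Pistoia proved the following result \cite[Theorem 1.1]{cpp}. For $n=5$ and for $n\geq7$ there is a decreasing sequence of numbers $\beta_k>0$ such that \eqref{problem} has at least $k$ sign-changing solutions whenever $b\geq-\beta_k$, and hence infinitely many when $b\geq0$. They also covered the case $n=6$, $b=0$, and left general negative $b$ as an open problem. The overview in their later paper \cite{cpp2} reports the same range of parameters.

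Our purpose is to give a simpler proof of this result. The argument turns out to need no condition on $b$, and it does not single out $n=6$.

\begin{theorem}\label{thm:main}
Let $n\geq5$ and $b\in\r$. Then \eqref{problem} has a sequence of sign-changing solutions $u_m\in D^{1,2}(\hn)$ whose energies tend to infinity.
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{cpp}, with any choice of the numbers $\beta_k$. Since the energy is invariant under dilations and horizontal translations, it also shows that there are infinitely many solutions modulo these transformations. The dimensions $3$ and $4$ are not treated here.

The proof runs as follows. We take a mountain pass sequence in a space of equivariant functions, and we tile $\hn$ with rescaled copies of a single cell. The symmetries make the Sobolev embedding compact on that cell. Summing over the tiling shows that some cell carries a definite amount of mass, so that a rescaled sequence has a nonzero weak limit. This limit solves \eqref{problem}, unless the cell moves away from the boundary. In that event it is a solution $w$ of \eqref{entire} with energy at most the mountain pass level. We exclude this by using $w$ itself as a test function. Cutting off a tail of $w$ of norm $\delta$ along a hyperplane saves an energy of order $\delta^2$, while the boundary term costs only $O(\delta^{2(n-1)/(n-2)})$, whatever the value of $b$.

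Several of these ingredients come from earlier work. The symmetries are taken from \cite{c,cpp}, and the alternative between a limit in $\hn$ and a limit in $\rn$ is that of \cite{cpp}. The gain of compactness from orbits of positive dimension is the idea of Ding \cite{ding} and of Hebey and Vaugon \cite{hv}. The summation over cells is modeled on Lions' vanishing lemma \cite[Lemma I.1]{lions}, and a counterpart of that lemma with dilations is due to Solimini \cite{sol}. Lowering the energy by removing a tail is in the spirit of Esteban's work on exterior Neumann problems \cite{es}.

The simplification lies in Lemmas \ref{lem:cut}, \ref{lem:cell} and \ref{lem:sum} below. They replace the auxiliary problem on a half-ball in \cite{cpp} and its blow-up analysis. In particular, we use no concentration function, Brezis--Lieb splitting or unique continuation, no nonexistence theorem for the Dirichlet problem in a half-space, and no existence theorem for \eqref{entire}. Apart from standard facts on Sobolev spaces, the only result we quote is the mountain pass theorem.

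Section \ref{sec:setting} contains the variational setting and the energy comparison. In Section \ref{sec:inequality} we prove the inequality on cells and obtain one solution for each symmetry. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{The equivariant variational setting}\label{sec:setting}

From now on $n\geq5$ and $b\in\r$ are fixed. The exponents $p:=\frac{2n}{n-2}$ and $q:=\frac{2(n-1)}{n-2}$ satisfy $2<q<p$ and $q=1+\frac p2$. For $\Omega=\hn$ or $\rn$, let $D^{1,2}(\Omega)$ be the Hilbert space of functions in $L^p(\Omega)$ with gradient in $L^2(\Omega)$. The restrictions of functions in $\cC_c^\infty(\rn)$ are dense in it. We abbreviate
$$D:=D^{1,2}(\hn),\qquad \|u\|:=\|\nabla u\|_{L^2(\hn)},\qquad |u|_p:=\|u\|_{L^p(\hn)}.$$
Sobolev's inequality gives $|u|_p\leq C\|u\|$. Integrating $\partial_{x_n}|u|^q$ over $\hn$ and using the Cauchy--Schwarz inequality gives the trace inequality
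\begin{equation}\label{eq:trace}
\idhn|u|^q\leq q\,|u|_p^{p/2}\,\|u\|\qquad\text{for all }u\in D.
\end{equation}

As in \cite{cpp}, a solution to \eqref{problem} is a critical point in $D$ of the energy
$$J_b(u):=\frac12\|u\|^2-\frac{a_n}{p}|u|_p^p-\frac bq\idhn|u|^q,$$
which is of class $\cC^1$. The energy for \eqref{entire} is
$$J_\infty(w):=\frac12\irn|\nabla w|^2-\frac{a_n}{p}\irn|w|^p,\qquad w\in D^{1,2}(\rn).$$
Since $p,q>2$, the Sobolev and trace inequalities provide $r>0$ such that
\begin{equation}\label{eq:small}
J_{b}(u)\geq\tfrac14\|u\|^2\quad\text{and}\quad J_{-b}(u)\geq\tfrac14\|u\|^2\qquad\text{if }\|u\|\leq r.
\end{equation}
We shall also use the following identity, in which both coefficients on the right are positive:
\begin{equation}\label{eq:identity}
J_b(u)-\frac1qJ_b'(u)u=\Big(\frac12-\frac1q\Big)\|u\|^2+\Big(\frac1q-\frac1p\Big)a_n|u|_p^p.
\end{equation}

Write $x=(z,y)\in\cc^2\times\r^{n-4}$, where $z=(z_1,z_2)$ and $x_n$ is the last coordinate of $y$. Given an integer $m\geq1$, we call a real-valued function $u$ \emph{$m$-equivariant} if
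\begin{itemize}
\item[$(S_1)$] $u(e^{i\theta}z_1,e^{i\theta}z_2,y)=u(z_1,z_2,y)$ for all $\theta\in\r$,
\item[$(S_2)$] $u(e^{i\pi/m}z_1,z_2,y)=-u(z_1,z_2,y)$.
\end{itemize}
Up to an orthogonal change of coordinates, this is the symmetry given by the group $\widehat G_{2m}$ of \cite[Section 4]{cpp}. By $(S_2)$, a nonzero $m$-equivariant function takes both signs. The $m$-equivariant functions in $D$ form a closed subspace $D_m$, which contains $\mathrm{Re}\big((z_1\bar z_2)^m\big)e^{-|x|^2}$.

The space $D_m$ is the common fixed-point set of a family of linear isometries of $D$ that preserve $J_b$. These isometries commute with $\nabla J_b$, so
\begin{equation}\label{eq:gradient}
\nabla J_b(u)\in D_m\qquad\text{for all }u\in D_m.
\end{equation}

Let $\Gamma_m$ be the set of continuous paths $\gamma:[0,1]\to D_m$ with $\gamma(0)=0$ and $J_b(\gamma(1))<0$. It is nonempty, because $J_b(tu)\to-\infty$ as $t\to\infty$ if $u\neq0$. By \eqref{eq:small}, each such path crosses the sphere $\|u\|=r$, and
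$$c_m:=\inf_{\gamma\in\Gamma_m}\max_{t\in[0,1]}J_b(\gamma(t))\geq\frac{r^2}{4}>0.$$
We use the mountain pass theorem in the following form \cite[Theorem 2.9]{w}: if $I$ is a $\cC^1$-functional on a Hilbert space, $I(0)=0$, and the minimax value $c$ of $I$ over the paths from $0$ to $\{I<0\}$ is finite and positive, then there is a sequence along which $I\to c$ and $\nabla I\to0$. Applying it to the restriction of $J_b$ to $D_m$ and using \eqref{eq:gradient}, we obtain a sequence $(u_k)$ with
\begin{equation}\label{eq:ps}
u_k\in D_m,\qquad J_b(u_k)\to c_m,\qquad J_b'(u_k)\to0\ \text{ in the dual of }D.
\end{equation}

The next lemma compares $c_m$ with the energy in the whole space.

\begin{lemma}\label{lem:cut}
If $w\in D^{1,2}(\rn)$ is $m$-equivariant and $w\neq0$, then $c_m<\max_{t\geq0}J_\infty(tw)$.
\end{lemma}

\begin{proof}
We cut $w$ along the hyperplane $x_n=s$. That is, for $x=(x',x_n)\in\hn$ we set
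$$f_s(x):=w(x',s+x_n),\qquad g_s(x):=w(x',s-x_n).$$
These functions lie in $D_m$ and have the same trace. Hence the boundary terms cancel in the sum
\begin{equation}\label{eq:cut}
J_b(tf_s)+J_{-b}(tg_s)=J_\infty(tw),\qquad t\geq0.
\end{equation}
Fix $T>0$ with $J_\infty(Tw)<0$. The quantity $\|g_s\|^2=\int_{\{x_n<s\}}|\nabla w|^2$ is continuous in $s$, tends to $0$ as $s\to-\infty$, and is positive for large $s$. So we can choose $s$ with $0<\|g_s\|\leq r/T$. Then \eqref{eq:small} and \eqref{eq:cut} give
$$J_b(tf_s)<J_\infty(tw)\qquad\text{for }0<t\leq T.$$
In particular $J_b(Tf_s)<0$, so the segment from $0$ to $Tf_s$ belongs to $\Gamma_m$. The maximum of $J_b$ on this segment is at least $c_m>0$, so it is attained at a point $t_0f_s$ with $0<t_0\leq T$. Thus $c_m\leq J_b(t_0f_s)<J_\infty(t_0w)$.
\end{proof}

\section{An auxiliary inequality and an existence result}\label{sec:inequality}

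Consider the cell
$$Q:=\{z\in\cc^2:1<|z|<2\}\times(0,1)^{n-4}$$
and its copies
$$Q_{j,\ell}:=2^j\big(Q+(0,\ell)\big),\qquad j\in\zz,\quad\ell\in\zz^{n-5}\times\{0,1,2,\ldots\}.$$
The copies are pairwise disjoint and cover $\hn$ up to a null set. Each of them is invariant under the rotations in $(S_1)$ and $(S_2)$.

\begin{lemma}\label{lem:cell}
\begin{itemize}
\item[$(a)$] The space of functions in $H^1(Q)$ that satisfy $(S_1)$ embeds compactly in $L^p(Q)$.
\item[$(b)$] There are constants $\kappa_m>0$, with $\kappa_m\to0$ as $m\to\infty$, such that
$$\|u\|_{L^p(Q)}\leq\kappa_m\|\nabla u\|_{L^2(Q)}\qquad\text{for every $m$-equivariant }u\in H^1(Q).$$
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$: On the part of $Q$ where $|z_2|<|z_1|$, write
$$z=\rho\,e^{i\theta}\frac{(1,\zeta)}{\sqrt{1+|\zeta|^2}},\qquad 1<\rho<2,\quad\theta\in\r/2\pi\zz,\quad\zeta\in\cc,\ |\zeta|<1.$$
This change of variables is a diffeomorphism up to the boundary, so it preserves the $H^1$ and $L^p$ norms up to constants. A function satisfying $(S_1)$ depends only on $(\rho,\zeta,y)$, which ranges over a bounded convex domain in $\r^{n-1}$. As $p<\frac{2(n-1)}{n-3}$, the Rellich--Kondrachov theorem in dimension $n-1$ gives compactness on this part. The part where $|z_1|<|z_2|$ is handled by exchanging $z_1$ and $z_2$.

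$(b)$: By $(S_2)$, the Fourier series of $f(\theta):=u(e^{i\theta}z_1,z_2,y)$ contains only frequencies that are odd multiples of $m$. Hence $\int_0^{2\pi}f^2\leq m^{-2}\int_0^{2\pi}(f')^2$ for almost every $(z,y)\in Q$. Moreover, $|f'(\theta)|\leq2|\nabla u(e^{i\theta}z_1,z_2,y)|$. Integrating over $Q$, we get
\begin{equation}\label{eq:wirtinger}
\|u\|_{L^2(Q)}\leq\frac2m\|\nabla u\|_{L^2(Q)}.
\end{equation}
Let $\kappa_m$ be the supremum of $\|u\|_{L^p(Q)}$ over all $m$-equivariant $u\in H^1(Q)$ with $\|\nabla u\|_{L^2(Q)}\leq1$. It is finite by \eqref{eq:wirtinger} and the embedding $H^1(Q)\subset L^p(Q)$. For each $m$ choose such a function $v_m$ with $\|v_m\|_{L^p(Q)}\geq\kappa_m/2$. By \eqref{eq:wirtinger}, the sequence $(v_m)$ is bounded in $H^1(Q)$ and tends to $0$ in $L^2(Q)$. By $(a)$ it tends to $0$ in $L^p(Q)$, so $\kappa_m\to0$.
\end{proof}

\begin{lemma}\label{lem:sum}
Every $u\in D_m$ satisfies
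\begin{equation}\label{eq:sum}
|u|_p^p\leq\kappa_m^2\,\|u\|^2\,\sup_{j,\ell}\|u\|_{L^p(Q_{j,\ell})}^{p-2}.
\end{equation}
In particular, $|u|_p\leq\kappa_m\|u\|$.
\end{lemma}

\begin{proof}
Dilations and translations in $y$ preserve $m$-equivariance, and the two sides of the inequality in Lemma \ref{lem:cell}$(b)$ scale in the same way. So that inequality holds on every $Q_{j,\ell}$ with the same constant, and
$$\int_{Q_{j,\ell}}|u|^p\leq\kappa_m^2\,\|u\|_{L^p(Q_{j,\ell})}^{p-2}\int_{Q_{j,\ell}}|\nabla u|^2.$$
Summing over $j$ and $\ell$ gives \eqref{eq:sum}. The last assertion follows because the supremum is at most $|u|_p^{p-2}$.
\end{proof}

We can now produce one solution for each symmetry.

\begin{theorem}\label{thm:existence}
For every $m\geq1$, problem \eqref{problem} has a nonzero solution in $D_m$.
\end{theorem}

\begin{proof}
Let $(u_k)$ satisfy \eqref{eq:ps}. By \eqref{eq:identity}, it is bounded in $D$ and
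\begin{equation}\label{eq:level}
\Big(\frac12-\frac1q\Big)\|u_k\|^2+\Big(\frac1q-\frac1p\Big)a_n|u_k|_p^p\to c_m.
\end{equation}
If $|u_k|_p\to0$ along a subsequence, then \eqref{eq:trace} and $J_b'(u_k)u_k\to0$ give $\|u_k\|\to0$ along it, which is impossible since $c_m>0$. So $\liminf|u_k|_p>0$. By \eqref{eq:sum} there is $\delta>0$ such that, for each large $k$, the $L^p$-norm of $u_k$ on some cell is at least $\delta$.

The dilations $u\mapsto\lambda^{(n-2)/2}u(\lambda\,\cdot)$ and the translations in the first $n-5$ coordinates of $y$ are isometries of $D$ that preserve $J_b$ and $D_m$. They therefore preserve \eqref{eq:ps} and \eqref{eq:level}. After applying them to $u_k$, we may assume that
\begin{equation}\label{eq:mass}
\|u_k\|_{L^p(Q+h_ke_n)}\geq\delta\qquad\text{for some integers }h_k\geq0,
\end{equation}
where $e_n:=(0,\ldots,0,1)$. Along a subsequence, $h_k$ is constant or tends to infinity.

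\smallskip
\underline{Case 1}: $h_k$ is constant.

Along a further subsequence, $u_k\rh u$ weakly in $D_m$. Lemma \ref{lem:cell}$(a)$ and \eqref{eq:mass} show that $u\neq0$. By the compactness of subcritical embeddings, $u_k\to u$ in $L^{p-1}$ on bounded subsets of $\hn$, and the traces converge in $L^{q-1}$ on bounded subsets of $\partial\hn$. Hence
$$J_b'(u)\vp=\lim_{k\to\infty}J_b'(u_k)\vp=0\qquad\text{for all }\vp\in\cC_c^\infty(\rn),$$
and $u$ is the required solution.

\smallskip
\underline{Case 2}: $h_k\to\infty$.

The functions $w_k(x):=u_k(x',|x_n+h_k|)$ are $m$-equivariant and bounded in $D^{1,2}(\rn)$. On any given ball, $w_k=u_k(\,\cdot+h_ke_n)$ for large $k$. Along a subsequence, $w_k\rh w$ weakly in $D^{1,2}(\rn)$. The limit is $m$-equivariant, and $w\neq0$ by Lemma \ref{lem:cell}$(a)$ and \eqref{eq:mass}. If $\vp\in\cC_c^\infty(\rn)$, then $\vp(\,\cdot-h_ke_n)$ is supported in $\hn$ for large $k$, and its norm does not depend on $k$. As $w_k\to w$ in $L^{p-1}_{\mathrm{loc}}(\rn)$, we get
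$$J_\infty'(w)\vp=\lim_{k\to\infty}J_\infty'(w_k)\vp=\lim_{k\to\infty}J_b'(u_k)\big[\vp(\,\cdot-h_ke_n)\big]=0.$$
Thus $J_\infty'(w)=0$, and in particular $A:=\irn|\nabla w|^2=a_n\irn|w|^p$. Weak lower semicontinuity on each ball gives $A\leq\liminf\|u_k\|^2$ and $A\leq\liminf a_n|u_k|_p^p$. So, by \eqref{eq:level},
$$c_m\geq\Big(\frac12-\frac1p\Big)A=\max_{t\geq0}\Big(\frac{t^2}{2}-\frac{t^p}{p}\Big)A=\max_{t\geq0}J_\infty(tw).$$
This contradicts Lemma \ref{lem:cut}, so only Case 1 occurs.
\end{proof}

\section{Infinitely many nodal solutions}\label{sec:proof}

It remains to let $m$ tend to infinity.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $m\geq1$, let $u_m\in D_m$ be a nonzero solution given by Theorem \ref{thm:existence}. It changes sign by $(S_2)$. From $J_b'(u_m)u_m=0$, inequality \eqref{eq:trace} and Lemma \ref{lem:sum} we obtain
$$\|u_m\|^2=a_n|u_m|_p^p+b\idhn|u_m|^q\leq a_n\kappa_m^p\|u_m\|^p+q|b|\kappa_m^{p/2}\|u_m\|^q.$$
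Dividing by $\|u_m\|^2$ gives
$$1\leq a_n\kappa_m^p\|u_m\|^{p-2}+q|b|\kappa_m^{p/2}\|u_m\|^{q-2}.$$
Since $\kappa_m\to0$, this forces $\|u_m\|\to\infty$. Finally, by \eqref{eq:identity},
$$J_b(u_m)\geq\Big(\frac12-\frac1q\Big)\|u_m\|^2\to\infty.$$
In particular, infinitely many of the solutions $u_m$ are distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aw} S. Almaraz and S. Wang, \emph{Energy bounds of sign-changing solutions to Yamabe equations on manifolds with boundary}, Nonlinear Anal. \textbf{225} (2022), Paper No. 113131.

\bibitem{c} M. Clapp, \emph{Entire nodal solutions to the pure critical exponent problem arising from concentration}, J. Differential Equations \textbf{261} (2016), 3042--3060.

\bibitem{cl} M. Clapp and L. Lopez Rios, \emph{Entire nodal solutions to the pure critical exponent problem for the $p$-Laplacian}, arXiv:1711.03681.

\bibitem{cpp} M. Clapp, B. Pellacci and A. Pistoia, \emph{Sign-changing solutions to the Yamabe problem on a spherical cap}, arXiv:2605.29045.

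\bibitem{cpp2} M. Clapp, B. Pellacci and A. Pistoia, \emph{A least-energy nodal solution for the Yamabe problem with negative mean curvature on the boundary}, arXiv:2611.39013.

\bibitem{dmpp} M. del Pino, M. Musso, F. Pacard and A. Pistoia, \emph{Large energy entire solutions for the Yamabe equation}, J. Differential Equations \textbf{251} (2011), 2568--2597.

\bibitem{ding} W.Y. Ding, \emph{On a conformally invariant elliptic equation on $\mathbb{R}^n$}, Comm. Math. Phys. \textbf{107} (1986), 331--335.

\bibitem{e1} J.F. Escobar, \emph{The Yamabe problem on manifolds with boundary}, J. Differential Geom. \textbf{35} (1992), 21--84.

\bibitem{e2} J.F. Escobar, \emph{Conformal deformation of a Riemannian metric to a constant scalar curvature metric with constant mean curvature on the boundary}, Indiana Univ. Math. J. \textbf{45} (1996), 917--943.

\bibitem{es} M.J. Esteban, \emph{Nonsymmetric ground states of symmetric variational problems}, Comm. Pure Appl. Math. \textbf{44} (1991), 259--274.

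\bibitem{hl0} Z.-C. Han and Y.Y. Li, \emph{The Yamabe problem on manifolds with boundary: Existence and compactness results}, Duke Math. J. \textbf{99} (1999), 489--542.

\bibitem{hl} Z.-C. Han and Y.Y. Li, \emph{The existence of conformal metrics with constant scalar curvature and constant boundary mean curvature}, Comm. Anal. Geom. \textbf{8} (2000), 809--869.

\bibitem{hv} E. Hebey and M. Vaugon, \emph{Sobolev spaces in the presence of symmetries}, J. Math. Pures Appl. \textbf{76} (1997), 859--881.

\bibitem{lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{sol} S. Solimini, \emph{A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{12} (1995), 319--337.

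\bibitem{w} M. Willem, \emph{Minimax Theorems}, Progress in Nonlinear Differential Equations and their Applications, vol. 24, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
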